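\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\meo}{meo}
\def\K{{\rm K}}
\def\PG{{\rm PG}}

\begin{document}
\title{Two-arc-transitive multicirculants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is an absolute constant $c$ with the following property. If a connected $2$-arc-transitive graph $\Gamma$ has an automorphism all of whose cycles are longer than $c|V(\Gamma)|^{2/3}$, then $\Gamma$ is $C_m$, $\K_m$, $\K_{m,m}$, $\K_{m,m}-m\K_2$, $B(\PG(n-1,q))$ or $\Gamma(n,q,r)$. The exponent $2/3$ is best possible. Consequently, for every $k$, the connected $2$-arc-transitive $k$-circulants outside these six families have $O(k^3)$ vertices.
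\end{abstract}

\section{Introduction}

A \emph{$2$-arc} of a graph $\Gamma$ is a triple $(u,v,w)$ of vertices in which $u$ and $w$ are distinct neighbours of $v$. A group of automorphisms is \emph{$2$-arc-transitive} if it is transitive on vertices, on arcs and on $2$-arcs, and $\Gamma$ is called $2$-arc-transitive if $\Aut(\Gamma)$ is. A graph is a \emph{$k$-circulant} if some automorphism has exactly $k$ cycles, all of the same length. The cases $k=1$ and $k=2$ are the \emph{circulants} and the \emph{bicirculants}.

The $2$-arc-transitive circulants were found by Alspach, Conder, Maru\v si\v c and Xu \cite{ACMX}, and the $2$-arc-transitive dihedrants were treated in \cite{DMM,QDK}. Building on the reduction in \cite{DGJ}, Jin \cite{Jin} gave a list of the $2$-arc-transitive bicirculants, consisting of ten infinite families and some sporadic graphs. Later work has relaxed the symmetry condition for special classes of bicirculants, see \cite{HFZY,JLL}. For larger $k$, the results we know concern small valency \cite{GKLV,PTV}. For primitive permutation groups, elements of large order were studied by Guest, Morris, Praeger and Spiga \cite{GMPS}.

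In this paper we treat all $k$ and all valencies together, and we do not require the cycles to have equal lengths.

\begin{theo}\label{main}
There is an absolute constant $c$ such that the following holds. Let $\Gamma$ be a connected $2$-arc-transitive graph having an automorphism all of whose cycles have length greater than $c|V(\Gamma)|^{2/3}$. Then $\Gamma$ is one of the following graphs:
\begin{itemize}
\item[(1)] $C_m$;
\item[(2)] $\K_m$;
\item[(3)] $\K_{m,m}$;
\item[(4)] $\K_{m,m}-m\K_2$;
\item[(5)] $B(\PG(n-1,q))$, where $n\geq 3$ and $q$ is a prime power;
\item[(6)] $\Gamma(n,q,r)$, where $n\geq 2$, $q$ is a prime power and $r\mid q-1$.
\end{itemize}
\end{theo}

\begin{coro}\label{cor}
For every $k\geq1$, a connected $2$-arc-transitive $k$-circulant with more than $c^3k^3$ vertices is one of the graphs {\rm (1)--(6)}. In particular, it is a circulant or a bicirculant.
\end{coro}

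Thus no new infinite family appears for any $k\geq 3$. Both exponents are best possible by Lemma \ref{sharp}. Arc-transitivity would not suffice, since for each even $k$ there are infinitely many cubic arc-transitive $k$-circulants \cite{GKLV}. The proof uses the classification of finite simple groups.

We do not compute $c$, so we do not list the finitely many exceptions for a given $k$. For $k=2$ we obtain the theorem of \cite{Jin} up to finitely many graphs. Remark \ref{had} gives three bicirculants which are missing from the arXiv version of that theorem.

Section 2 contains the results that we quote and the definitions of the graphs. In Section 3 we deal with bounded valency and introduce a canonical normal subgroup $M$. The base graphs, for which $M$ is a product of quasisimple groups, are studied in Section 4, and the remaining graphs in Section 5. The proof is completed in Section 6.

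\section{Preliminaries}

Groups and graphs are finite. We write $f\ll g$ if $f\leq Cg$ for an absolute constant $C$. A quantity is \emph{large} if it exceeds a suitable absolute constant.

\subsection{Group theoretic notions}

For a group $K$, let $\meo(K)$ be the largest order of an element and $K^\infty$ the last term of the derived series. For a nonabelian simple group $T$, let $\omega(T)=\meo(\Aut(T))$, let $z(T)$ be the order of the Schur multiplier, and let $m(T)$ be the least index of a proper subgroup. For a prime $\ell$, put $\ell^*=\ell$ if $\ell$ is odd, and $2^*=4$.

\begin{lemma}\label{orders}
Let $T$ be a nonabelian simple group.
\begin{enumerate}
\item $\meo(S_m)=e^{O(\sqrt{m\log m})}$, and $\omega(T)\ll m(T)$ if $T$ is not alternating.
\item Let $T$ be of Lie type over $GF(q)$, of untwisted rank $l$ (halved for Suzuki and Ree groups). Then $\omega(T)\ll q^l$ if $T$ is classical, and $\omega(T)\ll q^l\log q$ otherwise.
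\item $z(T)\meo(\Aut(T^s))^3\ll|T|^s$ for all $s\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) see \cite[Theorem 1.1 and Section 2]{GMPS}. Comparison with $|T|$ gives (3) for $s=1$. It follows for bounded $s$ because $\meo(\Aut(T^s))\leq s!\,\omega(T)^s$. For large $s$, use $z(T)\leq|T|$ and $\meo(\Aut(T^s))\leq\meo(S_s)|\Aut(T)|\leq2^{s/10}|T|^2$.
\end{proof}

Lucchini \cite{Luc} proved that a cyclic subgroup $H$ of $K$ with core $D$ satisfies $|H:D|\leq|K:H|$. This has been applied to bicirculants before, see for instance \cite{Kov}.

\begin{lemma}\label{luc}
Every group $K$ satisfies $\meo(K)^3\leq|K|^2|K:K''|$.
\end{lemma}
\begin{proof}
Let $H$ be cyclic of index $j$ with core $D$. As $K'$ centralizes $D$, the transfer from $K'$ to $H\cap K'$ raises each element of $D\cap K'$ to the power $|K':H\cap K'|\leq j$. The transfer kills $K''$, so $|D\cap K''|\leq j$. Hence $|H|\leq j^2|K:K''|$. Now multiply by $|H|^2$.
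\end{proof}

\begin{lemma}\label{layers}
Let $M$ and $R$ be normal subgroups of a group $A$ with $R=[R,M]$. Then $R$ has an $A$-invariant series in which each factor $K$ is a central extension of a chief factor $E$ of $A$ that is not centralized by $M$, and either
\begin{enumerate}
\item $K$ is perfect; or
\item $K$ is an $\ell$-group of class at most $2$ and exponent dividing $\ell^*$, for some prime $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $K\leq R$ minimal subject to $K\unlhd A$ and $K=[K,M]\neq1$. By induction, applied to $A/K$, it suffices to show that $K$ has the stated form.

By minimality, every proper $A$-invariant subgroup of $K$ lies in the hypercentre of $M$. Let $Z$ be the intersection of $K$ with this hypercentre. Then $E=K/Z$ is a chief factor not centralized by $M$. Since $K$ lies in every term of the lower central series of $M$, it centralizes $Z$. If $E$ is nonabelian, then $K'\not\leq Z$ and so $K=K'$.

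Suppose that $E$ is an $\ell$-group. Then $K$ is nilpotent, and hence is an $\ell$-group. As $K'$ has exponent dividing $\ell$, the map $x\mapsto x^{\ell^*}$ is a homomorphism from $K$ to $Z$. The group $O^\ell(M)$ centralizes $Z$ but not $E$. So this homomorphism kills $[K,O^\ell(M)]=K$.
\end{proof}

We call the factors $K$ the \emph{layers} of $R$.

\subsection{Graph theoretic notions}

The neighbourhood of a vertex $u$ is $\Gamma(u)$. For $G\leq\Aut(\Gamma)$, the \emph{local action} is the group induced by $G_u$ on $\Gamma(u)$, and its kernel is $G_u^{[1]}$. The quotient graph on the orbits of a normal subgroup $N$ is $\Gamma_N$. The length of a shortest cycle of an automorphism $h$ is $\lambda(h)$.

\begin{theo}[Trofimov and Weiss, see \cite{Tro,Wei}]\label{TW}
Let $G$ be $2$-arc-transitive on a connected graph of valency $d$, and let $\{u,v\}$ be an edge. Then $|G_u|$ is bounded in terms of $d$. If $d\geq5$ and the local action is affine, then $G_u^{[1]}\cap G_v^{[1]}=1$.
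\end{theo}

\subsection{The graphs appearing in Theorem \ref{main}}

Let $V=GF(q)^n$. The graph $B(\PG(n-1,q))$ is the incidence graph of the points and hyperplanes of $V$. Let $J$ be the subgroup of index $r$ in $GF(q)^*$. The vertices of $\Gamma(n,q,r)$ are the sets $Jx$ with $0\ne x\in V$ and the sets $J\varphi$ with $0\neq\varphi\in V^*$, and $Jx$ is adjacent to $J\varphi$ when $\varphi(x)\in J$, see \cite{QDK,Jin}. In particular, $\Gamma(n,q,1)=B'(\PG(n-1,q))$. These graphs are $2$-arc-transitive, and a Singer cycle shows that they are bicirculants.

\begin{lemma}\label{sharp}
Let $\Lambda$ be the incidence graph of the $2$-spaces and $3$-spaces of $GF(q)^5$, and let $k=2(q^2+1)$. Then $\Lambda$ is a connected $2$-arc-transitive $k$-circulant with more than $k^3/4$ vertices, and it is not listed in Theorem \ref{main}.
\end{lemma}
\begin{proof}
The group generated by $PGL(5,q)$ and a duality is $2$-arc-transitive on $\Lambda$. Identify $GF(q)^5$ with $GF(q^5)$. The scalars that map a given $2$-space or $3$-space into itself form a proper subfield, which must be $GF(q)$. So $GF(q^5)^*/GF(q)^*$ is semiregular on the vertices. It has $k$ orbits, and its order exceeds $(q^2+1)^2=k^2/4$. Finally, $\Lambda$ has diameter $5$, while the listed graphs other than cycles have diameter at most $4$.
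\end{proof}

\begin{remark}\label{had}\rm
Let $(m,R,S)$ be one of
$$(4,\{\pm1\},\{0,2\}),\quad(8,\{\pm1,\pm3\},\{0,2,6,12\}),\quad(12,\{\pm1,\pm3,\pm7\},\{0,2,6,8,10,16\}).$$
Take vertices $u_i,v_i$ for $i\in\mathbb Z_{2m}$, with $u_i\sim u_{i+r}$, $v_i\sim v_{i+r+m}$ and $u_i\sim v_{i+s}$ for $r\in R$, $s\in S$. This bicirculant is a double cover of $\K_{m,m}$. One checks that $(\sum_{r\in R}\zeta^r)^2+|\sum_{s\in S}\zeta^s|^2=m$ whenever $\zeta^m=-1$. So the signs of the cover form a Hadamard matrix of order $m$.

Hadamard matrices of orders $4$, $8$ and $12$ are unique up to equivalence, and their graphs are distance-transitive \cite{BCN}. Being bipartite, these graphs are $2$-arc-transitive. They have valency $m$ and $4m$ vertices, and none occurs in Theorem 1.1 of the arXiv version of \cite{Jin}. The first is the $4$-cube, which appears as $X(2,2)$ in \cite{JLL}.
\end{remark}

\section{A reduction}

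In Sections 3--5, $\Gamma$ is a connected bipartite graph of valency $d\geq3$ with halves $\Delta_1,\Delta_2$ of size $\nu$. The group $A\leq\Aut(\Gamma)$ is $2$-arc-transitive, $G$ is its subgroup of index $2$ fixing the halves, and $\{u,v\}$ is an edge with $u\in\Delta_1$. A subgroup of $G_u$ is \emph{active} if it acts non-trivially on $\Gamma(u)$.

We use the following standard facts \cite{Pra}. Let $N\unlhd A$ with $N\leq G$.
\begin{itemize}
\item If $N$ is not semiregular, then $N_u$ is transitive on $\Gamma(u)$, $N$ is transitive on both halves, and $N=\langle N_u,N_v\rangle$.
\item If $N$ is semiregular and intransitive on the halves, then $\Gamma$ covers $\Gamma_N$. The pair $(\Gamma_N,A/N)$ satisfies our hypotheses, with the same valency and an isomorphic vertex stabilizer.
\end{itemize}

\begin{lemma}\label{bounded}
If $d$ is bounded, then $\meo(G)^3\ll\nu^2$.
\end{lemma}
\begin{proof}
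As $G_u$ is nonabelian, $G'$ is not semiregular. Hence $|G:G'|\leq|G_u|$, and $G'$ is generated by two vertex stabilizers, so that $|G':G''|\leq|G_u|^2$. Lemma \ref{luc} gives $\meo(G)^3\leq\nu^2|G_u|^5$. Now apply Theorem \ref{TW}.
\end{proof}

\emph{Until the end of Section 5 we assume that $d$ is large.} The structure in part (1) below is essentially known, compare \cite{LSS}.

\begin{lemma}\label{M}
\begin{enumerate}
\item Suppose that the local action is affine, with $d=p^a$. Then $S_u:=O_p(G_u)$ is elementary abelian and regular on $\Gamma(u)$, and it lies in every active normal subgroup of $G_u$. The group $G_{uv}$ acts faithfully on $S_u\times S_v$, and $O_p(G_{uv})=1$.
\item Among the normal subgroups of $A$ in $G$ that are not semiregular, there is a smallest one, $M$. If $M$ does not centralize a normal section $E$ of $A$, then $G_u$ acts faithfully on $E$.
\end{enumerate}
\end{lemma}
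\begin{proof}
(1) By Theorem \ref{TW}, $G_{uv}$ acts faithfully on $\Gamma(u)\cup\Gamma(v)$. On each of these sets it induces an irreducible linear group over $GF(p)$. So $O_p(G_{uv})=1$ and $O_p(G_u^{[1]})=1$. If $G_u^{[1]}=1$, the rest is clear.

Otherwise $G_v^{[1]}$ is active on $\Gamma(u)$ and centralizes $G_u^{[1]}$. So the centralizer of $G_u^{[1]}$ in $G_u$ contains a central extension of the regular socle of the local action by the $p'$-group $Z(G_u^{[1]})$. Its Sylow $p$-subgroup is $S_u$. An active normal subgroup $N$ of $G_u$ not containing $S_u$ would centralize $S_u$, and so would lie in $S_u\times G_u^{[1]}$. But then $1\neq[N,G_v^{[1]}]\leq N\cap S_u$, which is impossible.

(2) Any two active normal subgroups of $G_u$ have an active intersection. This follows from (1) in the affine case. In the almost simple case it follows by taking their commutator. Hence $M$ exists. If $M\not\leq C_G(E)$, then $C_G(E)$ is semiregular.
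\end{proof}

For an $\ell$-group $K$, let $\mu(K)$ be the largest order of an $\ell$-element of its holomorph. By the Schur--Zassenhaus theorem, every $\ell'$-element of the holomorph fixes a point of $K$. So every element of the holomorph has a cycle of length at most $\mu(K)$ on $K$.

\begin{lemma}\label{est}
Let $R=[R,M]$ be normal in $A$, and let $K$ be a layer of $R$ with chief factor $E$. Put $\delta(K)=\meo(K)^3/|K|^2$.
\begin{enumerate}
\item $\meo(R)^3/|R|^2\leq\delta(K)\leq1$.
\item If $E$ is nonabelian, then $\delta(K)\ll|E|^{-1}\ll\meo(G_u)^{-3}$. If moreover $M$ is perfect, then $M_u$ embeds in $E$ or permutes the simple factors of $E$ faithfully.
\item If $K$ is an $\ell$-group, then $|E|\geq\ell^2$ and $\delta(K)\ll|K|^{-1/2}$. Also $\mu(K)=\ell$ if $|K|=\ell^2$, and $\mu(K)^3\leq|K|$ otherwise.
\item Let $K$ be an $\ell$-group, and let $U\unlhd G_u$ be an elementary abelian $p$-group with $p\neq\ell$ whose non-identity elements are conjugate in $G_u$. Then $|E|\geq2^{|U|-1}$.
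\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{M}, $G_u$ embeds in $\Aut(E)$. So $E$ is large and not cyclic. This gives the first two assertions of (3). Together with Lemma \ref{luc}, it also gives $\delta\leq1$ for every layer, and (1) follows.

If $E=T^s$ is nonabelian, then $Z(K)$ has exponent dividing $z(T)$. So $\delta(K)\leq z(T)\meo(E)^3/|E|^2$, and Lemma \ref{orders}(3) gives the inequalities in (2). A perfect group fixing all the factors of $E$ induces inner automorphisms on $E$. If $M$ moves some factor, then the kernel of $G$ on the set of factors is semiregular. This proves (2).

Let $|K|=\ell^b$. For odd $\ell$, the Baer correspondence embeds the holomorph of $K$ in $AGL(b,\ell)$. Thus $\mu(K)=\ell$ if $b<\ell$, and $\mu(K)\leq b(b+1)$ otherwise. For $\ell=2$, the group $\Phi(K)$ is central and elementary abelian. An element of the holomorph which is trivial on $K/\Phi(K)$ then has order at most $2$, so $\mu(K)\leq4b$. As $|K|$ is large, (3) follows.

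In (4), $G_u$ is transitive on the non-trivial characters of $U$, so they all occur in $E$ over the algebraic closure.
\end{proof}

\section{Base graphs}

In this section $M$ is perfect and $M/Z(M)=T^s$ is a chief factor of $A$. We write $\omega=\omega(T)$, $z=z(T)$ and $\rho=\meo(G)^3/\nu^2$.

\begin{prop}\label{base}
Either $\rho\ll1$, or one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma=\K_{m,m}$, $M=T\times T$, $G\leq\Aut(T)\times\Aut(T)$ and $M_u=T_\alpha\times T$, where $T$ is $2$-transitive of degree $m$ with point stabilizer $T_\alpha$.
\item[(b)] $\Gamma=\K_{m,m}-m\K_2$ and $M=A_m\leq G\leq S_m$.
\item[(c)] $\Gamma$ is $B(\PG(n-1,q))$ or $\Gamma(n,q,r)$, $M$ is induced by $SL(n,q)$ in its natural action, and $\meo(G)\ll\nu\leq q^n$.
\end{itemize}
\end{prop}

The group $C=C_G(M)$ is semiregular by Lemma \ref{M}. If it were transitive on the halves, then $M_u$ would fix $\Delta_1$ pointwise and $M_v$ would fix $\Delta_2$ pointwise. Then $M_u$ would be regular on $\Gamma(u)$, and $M=M_u\times M_v$ would be abelian. So $\Gamma$ covers $X=\Gamma_C$.

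Let $B,B'$ be the $C$-orbits containing $u,v$, and let bars denote images in $G/C\leq\Aut(T^s)$. On $B$, the group $M_B$ is transitive and commutes with the regular group $C$. Hence $M_u\unlhd M_B$ and $M_B/M_u\cong C$. Therefore
\begin{equation}\label{rho}
\rho\leq\frac{\meo(C)^3}{|C|^2}\cdot\frac{\meo(\Aut(T^s))^3}{|\overline M:\overline M_B|^2},\qquad\meo(C)\leq z\meo(\overline M_B).
\end{equation}

\begin{lemma}\label{several}
If $s\geq2$, then $\rho\ll1$ or {\rm (a)} holds.
\end{lemma}
\begin{proof}
Put $Y=\overline M_B$ and $Y_1=\overline M_{B'}$. For a set $I$ of simple factors of $\overline M$, let $\pi_I$ be the projection onto their product. On the set of factors, $G$ has either one orbit or two orbits interchanged by $A$. Let $O$ be an orbit.

Suppose first that $Y\cap\ker\pi_O$ or $Y_1\cap\ker\pi_O$ is active. Then $\overline M=N_1\times N_2$ with each $N_i$ minimal normal in $\overline G$, where $N_1\cap Y$ is transitive on $X(B)$ and $N_2\cap Y_1$ is transitive on $X(B')$. So $N_2$ is transitive on the half containing $B$. Hence $N_1\cap Y$ fixes this half pointwise, and by minimality so does $N_1$. Thus $X$ is complete bipartite. Being minimal normal in a $2$-transitive group, $N_1$ is simple, and it is $2$-transitive as $d$ is large.

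Let $Q_1\leq M_B$ be the component of $M$ above $N_1$. The active normal subgroup $M_u$ of $M_B$ does not centralize $Q_1$, so it contains $Q_1$. Then $Q_1$ fixes $\Delta_1$ pointwise and is transitive on $\Gamma(u)$. Hence $\Gamma=\K_{d,d}$ and $C=1$, so (a) holds.

Now suppose that neither intersection is active. We claim that $\pi_I$ is injective on $Y$ for some $I$ with $|I|=1$ or $|I|\leq s/3$.

Assume that the local action is almost simple. The groups $Y\cap\ker\pi_i$ with $i\in O$ are subnormal and conjugate in $\overline G_B$. If they were active, then their iterated commutator, which lies in $\ker\pi_O$, would be active too. So $Y\cap\ker\pi_i\leq Y_1$, and similarly $Y_1\cap\ker\pi_i\leq Y$. These two subgroups are therefore equal and normal in $\langle Y,Y_1\rangle=\overline M$. They fix an edge, so they are trivial.

Assume that the local action is affine. Then $\pi_O$ is injective on $S_B$ and on $S_{B'}$. The order $t=|S_B\cap\ker\pi_i|<d$ does not depend on $i\in O$. Count the pairs $(x,i)$ with $1\neq x\in S_B$ and $i\in O$, according to whether $\pi_i(x)=1$. As $\overline G_B$ is transitive on these elements $x$, the number $d-1$ divides both $|O|(t-1)$ and $|O|(d/t-1)$. So $t=1$ or $s\geq\sqrt d$, and the same holds at $B'$. Hence $\pi_I$ is injective on both $S_B$ and $S_{B'}$ for some $I$ with $|I|=1$ or $|I|\leq2\log_2d\leq s/3$.

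The kernel of $\pi_I$ on $Y\cap Y_1$ then centralizes $S_B$ and $S_{B'}$, so it is trivial. Also $\pi_I(S_B)\cap\pi_I(Y\cap Y_1)=1$, because $O_p(Y\cap Y_1)=1$. As $Y=S_B(Y\cap Y_1)$, the claim follows.

By \eqref{rho} and Lemma \ref{orders}(3), $\rho\ll\meo(Y)|Y|^2/|T|^s$. This is at most $1$ unless $s=2$ and $Y$ embeds in $T$, so consider that case. If $Y\cong T$, then $M_u$ maps onto $Y$, so $\meo(C)\leq z$ and $\rho\ll1$. Otherwise $\rho\ll\omega/m(T)^2$, which is bounded if $T$ is not alternating. For alternating $T$, \eqref{rho} gives $\rho\ll\omega^7/|T|^2\ll1$.
\end{proof}

From now on $s=1$. Since $d$ is large, $T$ is a large alternating group or a large group of Lie type.

\begin{lemma}\label{alt}
If $T=A_m$, then $\rho\ll1$ or {\rm (b)} holds.
\end{lemma}
\begin{proof}
Suppose that $\rho>2$. By \eqref{rho}, $|T:T_B|<\omega^2<\binom m{\lfloor m/4\rfloor}$. By \cite[Theorem 5.2A]{DM}, $T_B$ lies between the pointwise and the setwise stabilizer of a set $\Sigma$ with $|\Sigma|<m/4$. Let $\Sigma'$ be the corresponding set for $B'$. Then $\Sigma\neq\Sigma'$, as $T=\langle T_B,T_{B'}\rangle$.

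The pointwise stabilizer of $\Sigma$ is normal in $\overline G_B$ and moves $\Sigma'$, so it is transitive on $X(B)$. Hence $\overline G_B$ fixes $\Sigma\cap\Sigma'$ and is $2$-transitive on the subsets of size $|\Sigma'\setminus\Sigma|$ of the complement of $\Sigma$. Thus $|\Sigma'\setminus\Sigma|=1$. By symmetry $\Sigma\cap\Sigma'$ is also fixed by $\overline G_{B'}$, so it is empty. Therefore $|\Sigma|=1$ and $X=\K_{m,m}-m\K_2$. The preimage $M_B$ of $A_{m-1}$ is quasisimple, so $M_u=M_B$ and $C=1$.
\end{proof}

Now let $T$ be of Lie type over $GF(q)$, with $q=p^f$. Let $Q$ be its simply connected cover, acting through $M$. Put $Y=Q_B$, $\iota=|Q:Y|$ and $\kappa=\meo(Y/Y^\infty)$. Applying Lemma \ref{luc} to $C^\infty$ gives $\meo(C)^3/|C|^2\leq\kappa$. By \eqref{rho} we may therefore assume that
\begin{equation}\label{big}
\iota^2\leq\varepsilon^2\kappa\,\omega^3,\qquad\text{and hence}\qquad\iota\leq\varepsilon\sqrt z\,\omega^2,
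\end{equation}
where $\varepsilon>0$ is a small absolute constant. Note that any estimate $\kappa\omega^3\ll\iota^2$ contradicts \eqref{big}.

Let $K$ be a maximal subgroup of $Q$ containing $Y$. By Lemma \ref{orders}(3) we have $|K/Z(Q)|^3\geq|T|$. The maximal subgroups with this property are listed in \cite{AB}, and their orders in the classical groups are in \cite{KL}. Those that can satisfy \eqref{big} are given in Table \ref{tab}, up to automorphisms of $T$. The exceptional groups other than $Sz(q)$ do not occur, since they have $m(T)\gg q^{2l+1}$. In the table, $P_i$ is the stabilizer of a (totally singular) $i$-space and $N_1$ is the stabilizer of a non-singular point.

\begin{table}[ht]\caption{Maximal subgroups of small index (estimates up to absolute constants)}\label{tab}
\begin{tabular}{lll}
\hline
$T$ & bound for $\omega$ & $K$ and its index\\
\hline\hline
$PSL(n,q)$ & $q^{n-1}$ & $P_1$: $q^{n-1}$;\quad $P_2$ ($n\geq4$): $q^{2n-4}$\\
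$PSU(n,q)$ & $q^{n-1}$ & $P_1$: $q^{2n-3}$;\quad $N_1$: $q^{2n-2}$;\quad $P_2$ ($n=4$): $q^4$\\
$PSp(2n,q)$, $\Omega(2n+1,q)$ & $q^n$ & $P_1$: $q^{2n-1}$;\quad $P_2$ ($n=2$): $q^3$\\
$P\Omega^\pm(2n,q)$, $n\geq4$ & $q^n$ & $P_1$: $q^{2n-2}$;\quad $N_1$: $q^{2n-1}$\\
$PSL(6,q)$, $PSU(6,q)$ & $q^5$ & $P_3$: $q^9$\\
$PSL(4,q)$, $PSU(4,q)$ & $q^3$ & type $Sp(4,q)$: $q^5$\\
$PSL(2,q)$ & $q$ & type $SL(2,\sqrt q)$: $q^{3/2}$\\
$Sz(q)$ & $q\log q$ & Borel subgroup: $q^2$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{para}
There is a parabolic subgroup $P$ with $O^{p'}(P)\leq Y\leq P$. It either appears in Table \ref{tab}, or is the stabilizer in $SL(4,q)$ of a pair of incident subspaces.
\end{lemma}
\begin{proof}
Put $t=|K:Y|$, which is bounded by \eqref{big} and the table. As $t\geq1$ and $\varepsilon$ is small, $q$ is large except possibly when $T=PSL(n,q)$ and $K=P_1$. We use the following fact repeatedly: if a subgroup of $K$ has no proper subgroup of index at most $t$, then $Y$ contains its normal closure in $K$.

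\emph{Case 1: $K$ is not parabolic.} Here $Y\geq K^\infty$. So $\kappa\ll q$ in the unitary case $N_1$, and $\kappa\ll1$ in the others. In each case $\kappa\omega^3\ll\iota^2$, a contradiction.

\emph{Case 2: $Y$ lies in a Borel subgroup, and $T$ is $PSL(2,q)$, $PSL(3,q)$, $PSU(3,q)$ or $Sz(q)$.} The Sylow $p$-subgroup $U_0$ of $Y$ is normal in $Y$. If it is not active on $X(B)$, then it is also the Sylow $p$-subgroup of $Q_{B'}$, and so is trivial. If it is active, then it maps onto $S_B$ by Lemma \ref{M}. Thus $U_0$ is abelian. This gives $\iota\gg q^4$ for $PSL(3,q)$ and $PSU(3,q)$, and $\iota\gg q^3$ for $Sz(q)$, contrary to \eqref{big}.

So $T=PSL(2,q)$, and $U_0\neq1$ by \eqref{big}. Regard $U_0$ as an additive subgroup of $GF(q)$, and suppose that it is proper. The scalars mapping $U_0$ into itself form a subfield of order $q_0\leq\sqrt q$. As $\overline G_B$ acts semilinearly and is transitive on $U_0\setminus\{0\}$, we have $|U_0|\leq q_0f$. Also $|Y:U_0|\leq2q_0$ and $\kappa\leq2q_0$. Hence $\kappa\omega^3/\iota^2\ll q_0^5f^2/q^3\ll1$, a contradiction. So $U_0$ is a Sylow subgroup of $Q$, as required.

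\emph{Case 3: $K$ is parabolic but not a Borel subgroup, and is not $P_1$ or $P_2$ in $SL(n,q)$.} Here $t\ll\varepsilon q^2$ for $P_2$ in $SU(4,q)$ and for $P_1$ in $P\Omega^\pm(2n,q)$, and $t\ll\varepsilon\sqrt z\,q$ otherwise. In each case $t$ is less than the minimal degree of every Levi component. So $Y\geq O^{p'}(K)$.

\emph{Case 4: $Q=SL(n,q)$, $K=P_2$, and $Y$ fixes no point or hyperplane.} Here $t\ll\varepsilon\sqrt z\,q^2$. If $n\geq5$, then $Y$ contains $K_0=O_p(K)SL(n-2,q)$. This also holds for $n=4$, for one of the two Levi components. Indeed, a subgroup of index at most $t$ in $SL(2,q)\times SL(2,q)$ contains a factor, and $O_p(K)$ is a sum of irreducible modules of order $q^2$ for that factor.

So $Y/K_0$ is an irreducible subgroup of $K/K_0\cong GL(2,q)$, and $\kappa\leq q^2$. If it does not contain $SL(2,q)$, then $t\gg q^{3/2}$, and $\kappa\omega^3\ll q^{3n-1}\leq q^{4n-5}\ll\iota^2$. Hence $Y\geq O^{p'}(K)$.

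\emph{Case 5: $Q=SL(n,q)$ with $n\geq3$, and $K=P_1$.} Write $K=U{:}GL(n-1,q)$, and let $Y_0$ be the intersection of $SL(n-1,q)$ with the image of $Y$. Its index in $SL(n-1,q)$ is at most $t\ll\varepsilon\sqrt z\,q^{n-1}$. The table for $PSL(n-1,q)$ leaves three possibilities.

(i) $Y_0=SL(n-1,q)$. Then $Y\cap U$ is $U$ or $1$. In the latter case $\kappa<q$ and $\iota\geq q^{2n-2}$, contrary to \eqref{big}. So $Y\geq O^{p'}(K)$.

(ii) $n=3$ and $Y_0$ is of type $SL(2,\sqrt q)$. The bound on $t$ forces $U\cdot SL(2,\sqrt q)\leq Y^\infty$. So $\kappa\ll q$ and $\kappa\omega^3\ll q^7\ll\iota^2$, a contradiction.

(iii) $Y_0$ fixes a point or a hyperplane. This subspace is unique, as $Y_0$ has small index in its stabilizer, so $Y$ fixes it too. For $n=3$ we are in Case 2. For $n\geq4$, the group $Y$ lies in the stabilizer $P$ of a point--line or point--hyperplane flag, and $|Q:P|\gg q^{2n-3}$. Thus $t'=|P:Y|\ll\varepsilon\sqrt z\,q$, so $Y\geq P^\infty$ and $\kappa\leq q^2$. Now \eqref{big} forces $n=4$ and $t'\ll\varepsilon\sqrt q$. The quotient $O^{p'}(P)/P^\infty$ is trivial or a root group of order $q$. In the latter case $Y$ meets this root group non-trivially and induces more than $\sqrt q$ scalars on it, so $Y$ contains it. Hence $Y\geq O^{p'}(P)$.
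\end{proof}

\begin{lemma}\label{lie}
If $T$ is of Lie type, then $\rho\ll1$ or {\rm (c)} holds.
\end{lemma}
\begin{proof}
Let $P$ be as in Lemma \ref{para}, and put $U=O_p(P)=O_p(Y)$. Since $P=N_Q(U)$, we have attached a parabolic subgroup to each vertex in an $A$-equivariant way. Let $P'$ be the one attached to $v$. Then $P$ and $P'$ are conjugate under $\Aut(T)$ and generate $Q$. The assignment is therefore not constant on $\Gamma(u)$, so by primitivity it is injective there. Hence
\begin{equation}\label{inj}
Q_u\cap P'\leq Q_v,\qquad Q_v\cap P\leq Q_u.
\end{equation}

Suppose first that $U$ is active on $X(B)$. By Lemma \ref{M}, $U$ is elementary abelian and regular on $\Gamma(u)$, it lies in $Q_u$, and $\overline G_B$ is transitive on its non-identity elements. Every abelian unipotent radical in our list contains both root elements and non-root elements, except for $P_1$ in $SL(n,q)$. So we may take $Q=SL(n,q)$ and $P=P_1$. As $U\cap P'=1$ by \eqref{inj}, $P'$ is the stabilizer of a hyperplane missing the point fixed by $P$.

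Assume that $Q_u$ does not contain the Levi component $SL(n-1,q)$, so that $n\geq3$. Then the derived group of $C\cong Y/Q_u$ is a non-trivial quotient of $SL(n-1,q)$, of index less than $q$. By \eqref{rho},
$$\rho\ll q^{n}\meo(SL(n-1,q))^3/|PSL(n-1,q)|^2\ll1.$$
Here we use $\meo(SL(2,q))\leq2q$ for $n=3$, and $\meo(SL(n-1,q))<q^{n-1}$ for $n\geq4$.

Otherwise $Q_u$ lies between the stabilizers of a vector $x$ and of $\langle x\rangle$. So it is the stabilizer of $Jx$ for some $J\leq GF(q)^*$, of index $r$ say. Likewise $Q_v$ is the stabilizer of $J\varphi$, and we may take $\varphi(x)=1$. Thus $\Gamma=\Gamma(n,q,r)$ and $\meo(G)\leq r\omega\ll\nu$, so (c) holds.

Suppose now that $U$ is not active, so that $U\leq P'$. A Borel subgroup of $P'$ containing $U$ lies in $P$, because unipotent radicals are weakly closed. The pairs in our list which share a Borel subgroup, generate $Q$, and are conjugate under $\Aut(T)$ are:
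\begin{itemize}
\item $(P_1,P_{n-1})$ in $SL(n,q)$ with $n\geq3$, and $(P_2,P_{n-2})$ in $SL(n,q)$ with $n\geq5$;
\item the two maximal parabolic subgroups of $Sp(4,2^f)$;
\item the parabolic subgroups for two end nodes in $P\Omega^+(8,q)$.
\end{itemize}

Let $L$ be the Levi component of $P$ which moves $P'$, and define $L'\leq P'$ similarly. As $Q_u$ is normal in $Y$ and transitive on $\Gamma(u)$, we have $L\leq Q_uU$. Since $L$ is perfect and $U$ is a $p$-group, $L\leq Q_u$. Likewise $L'\leq Q_v$.

In each of the pairs, every node of the Dynkin diagram belongs to $L$ or to $L'$. So the common Borel subgroup is generated by its intersections with $L$ and $L'$, and it lies in $Q_u$ by \eqref{inj}. Thus $Q_u$ is self-normalizing, which gives $Q_u=Y=P$ and $C=1$. For the first pair, $\Gamma=B(\PG(n-1,q))$ and (c) holds. For the other pairs, the table gives $\omega^3\ll|Q:P|^2$, so $\rho\ll1$.
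\end{proof}

Lemmas \ref{several}, \ref{alt} and \ref{lie} prove Proposition \ref{base}.

\section{Covers}

We first treat the case where $M$ is not perfect. Then $M'$ is semiregular, so $M_u$ is abelian. Hence the local action is affine, with $d=p^a$ say, and $M_u=S_u$ and $G=M{:}G_{uv}$. Let $L$ be the last term of the lower central series of $M$. Then $L$ is semiregular. The quotient $W=M/L$ is a $p$-group generated by the faithful images of $S_u$ and $S_v$, and $\nu=|L||W|/d$. If $W$ is abelian, then $|W|$ is $d$ or $d^2$, because $G_{uv}$ is irreducible on $S_u$.

\begin{lemma}\label{pgroup}
Let $\tau$ be the largest order of a $p$-element of $G_{uv}$. If $W$ is nonabelian, then $(\tau\exp W)^3\leq(|W|/d)^2$.
\end{lemma}
\begin{proof}
Let $\Phi_0=W$ and $\Phi_{j+1}=\Phi(\Phi_j)$, and let $i\geq1$ be least with $\Phi_i\leq Z(W)$. We claim that $\exp W\leq(p^*)^i$. The map $x\mapsto x^{p^*}$ is a homomorphism from $\Phi_{i-1}$ to $Z(W)$. If $i=1$, it kills the generators of $W$. If $i>1$, it kills $[\Phi_{i-1},W]$, and we apply induction to $W/[\Phi_{i-1},W]$. This proves the claim.

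Since $W$ is not the image of $S_u$, we have $|W:\Phi_1|=d^2$. So $|W|/d=d|\Phi_1|\geq dp$. For $1\leq j<i$, the group $G_u$ acts faithfully on $\Phi_j$ by Lemma \ref{M}. Thus $\Phi_j$ is not cyclic. If $a\geq3$, a Zsigmondy prime divisor of $p^a-1$ divides $|\Aut(\Phi_j)|$. Hence $|\Phi_j:\Phi_{j+1}|\geq\max(d,p^2)$. Also $G_{uv}\leq GL(a,p)^2$, so $\tau\leq p^{\lceil\log_pa\rceil}$.

If $a=1$, then $\tau=1$ and $|W|/d\geq p^{\max(2,2i-1)}\geq p^{3i/2}$.

If $a=2$, then $\tau\exp W\leq p^{i+1}$. We have $|W|/d\geq p^3$ for $i=1$, and $|W|/d\geq p^{2i}$ for $i\geq3$. For $i=2$ we have $|W|/d\geq p^5$, since $S_u$ cannot act faithfully on a group of order $p^2$. In each case $|W|/d\geq p^{3(i+1)/2}$.

If $a\geq3$, then $\tau^3$ and $(p^*)^3$ are at most $d$, because $d$ is large. So $(\tau\exp W)^3\leq d^{i+1}\leq d^{2i}\leq(|W|/d)^2$.
\end{proof}

\begin{prop}\label{imperfect}
If $M$ is not perfect, then $\Gamma=\K_{d,d}$ or $\lambda(h)^3\ll\nu^2$ for all $h\in G$.
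\end{prop}
\begin{proof}
Suppose that $L=1$. If $W$ is abelian, then $\Gamma=\K_{d,d}$. Otherwise, the $p'$-part of $h$ fixes a vertex, as the $p$-group $M$ is transitive on $\Delta_1$. So $\lambda(h)\leq\tau\exp W$, and Lemma \ref{pgroup} applies.

Suppose that $L\neq1$. We claim that
$$\meo(G/L)^3\leq\meo(G_u)^3(|W|/d)^2.$$
Since $\meo(G/L)\leq\exp(W)\meo(G_{uv})$, this holds if $W$ is nonabelian, and also if $|W|=d^2$ with $a\geq2$. If $|W|=d$, then $G/L\cong G_u$. If $|W|=d^2=p^2$, then $G/L\leq AGL(1,p)^2$ acts on $\Gamma_L=\K_{p,p}$, and each of its elements fixes a vertex or has order $p$. This proves the claim.

By Lemma \ref{est}(1), it follows that $\meo(G)^3/\nu^2\leq\meo(G_u)^3\delta(K)$ for every layer $K$ of $L$. If some layer is perfect, we are done by Lemma \ref{est}(2). Otherwise the top layer $K$ is an $\ell$-group, and $\ell\neq p$ by the definition of $L$. Then $\delta(K)\ll2^{-d/2}$ by Lemma \ref{est}(3) and (4), while $\meo(G_u)\leq d^3$.
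\end{proof}

Now let $M$ be perfect. Choose a chief factor $M/R_1$ of $A$, and put $R=[R_1,M]$. Then $R$ is semiregular, $R=[R,M]$, and $M/R$ is a perfect central extension of $M/R_1$. If $R=1$, we are in the situation of Section 4.

\begin{prop}\label{perfect}
If $R\neq1$, then $\lambda(h)^3\ll\nu^2$ for all $h\in G$.
\end{prop}
\begin{proof}
Put $\nu_0=\nu/|R|$ and $\rho_0=\meo(G/R)^3/\nu_0^2$. For every layer $K$ of $R$, Lemma \ref{est}(1) gives
\begin{equation}\label{order}
\meo(G)^3/\nu^2\leq\rho_0\,\delta(K)\leq\rho_0.
\end{equation}
If $\nu_0>1$, then Proposition \ref{base} applies to $\Gamma_R$. So we may assume that $\nu_0=1$, or that $\Gamma_R$ is as in (a), (b) or (c). In case (c), $G_u$ has an elementary abelian normal subgroup $U$ of order $q^{n-1}$, and is transitive on its non-identity elements.

\emph{Case 1: some layer $K$ is perfect.} Let $E$ be its chief factor. We use \eqref{order} and Lemma \ref{est}(2).
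\begin{itemize}
\item If $\nu_0=1$, then $G/R\cong G_u$ and $\rho_0=\meo(G_u)^3$.
\item In case (a), $\rho_0\leq\omega(T)^6/m^2$, while $|E|\geq\min(|T|^2/m,\,60^{m(T)})\gg\rho_0$ by Lemma \ref{orders}.
\item In case (b), $\rho_0\leq\meo(S_m)^3$, while $|E|\geq\min(|A_{m-1}|,\,60^{m-1})\gg\rho_0$.
\item In case (c), $\rho_0\ll q^n$. The action of $G_u$ on $U$ shows that $\meo(G_u)\geq q^{n-2}$ for $n\geq3$, and $\meo(G_u)\geq(q-1)/f$ for $n=2$, where $q=p^f$. So $\rho_0\ll\meo(G_u)^3$.
\end{itemize}
In each case $\rho_0\delta(K)\ll1$.

\emph{Case 2: every layer has prime power order.} Take a cycle of $h$ on the $R$-orbits in $\Delta_1$. Its length is at most $\nu_0$. We lift it through the series of $R$, one layer at a time. At a layer $K$, the first power of $h$ that fixes a given fibre acts on that fibre as an element of the holomorph of $K$. So we can choose a lift which is at most $\mu(K)$ times as long. Therefore
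\begin{equation}\label{cycle}
\frac{\lambda(h)^3}{\nu^2}\leq\nu_0\prod_K\frac{\mu(K)^3}{|K|^2}.
\end{equation}
By Lemma \ref{est}(3), the factor for an $\ell$-group $K$ is $1/\ell$ if $|K|=\ell^2$, and is at most $1/|K|$ otherwise. This settles the case $\nu_0=1$.

In cases (a) and (b), $G_u$ has a nonabelian simple subgroup of minimal degree $\gg m=\nu_0$. (In (a) this follows from the classification of $2$-transitive groups.) It acts faithfully on each layer, and it cannot embed in $GL(2,\ell)$. So $|K|\gg m$ and $|K|\neq\ell^2$, and \eqref{cycle} suffices.

In case (c), $\nu_0\leq q^n$. If some layer is not a $p$-group, then its order is at least $2^{|U|-1}\geq q^n$ by Lemma \ref{est}(4), and its rank exceeds $2$. Again \eqref{cycle} suffices. So let $R$ be a $p$-group. The chief factor of each layer is then a non-trivial $GF(p)$-module for $SL(n,q)$, and has order at least $q^n$ by Zsigmondy's theorem. Hence \eqref{cycle} suffices unless $n=2$, $q=p$ and every layer has order $p^2$. It also suffices if there are two such layers.

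There remains the case where $R=GF(p)^2$ is the natural module for $M/R=SL(2,p)$, and $\Gamma_R=\Gamma(2,p,r)$. Here $\nu=p^2(p+1)r$.

Suppose that $h$ fixes a $1$-space of $R$. Then it normalizes a Sylow $p$-subgroup of $M/R$, which fixes exactly $r$ vertices in each half of $\Gamma_R$. Lifting a cycle on these vertices gives $\lambda(h)\leq rp\leq\nu^{2/3}$.

Suppose that $h$ fixes no $1$-space of $R$. Then its $p$-part centralizes $R$. As $|G:M|$ is prime to $p$, the $p$-part lies in $C_M(R)=R$, and hence is trivial. So every cycle of $h$ on $\Gamma_R$ lifts to a cycle of the same length, and $\lambda(h)\leq\nu_0\leq\nu^{1/2}$.
\end{proof}

\section{Proof of Main Theorem}

\noindent{\bf Proof of Theorem \ref{main}.}
A connected graph of valency at most $2$ is a cycle or is complete. So let $\Gamma$ have valency at least $3$. We show that either $\Gamma$ is listed, or $\lambda(h)\ll|V(\Gamma)|^{2/3}$ for every $h\in\Aut(\Gamma)$.

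Suppose that $\Gamma$ is bipartite, and take $A=\Aut(\Gamma)$. Since $h^2\in G$ and $\lambda(h)\leq2\lambda(h^2)$, we may assume that $h\in G$. The assertion now follows from Lemma \ref{bounded} and Propositions \ref{base}, \ref{imperfect} and \ref{perfect}.

Suppose that $\Gamma$ is not bipartite. Apply the same results to its standard double cover $\Gamma\times\K_2$, with $A=\Aut(\Gamma)\times\mathbb Z_2$ and $G=\Aut(\Gamma)$. Each half is isomorphic to $V(\Gamma)$ as a $G$-set. The double cover is not complete bipartite, as $\Gamma$ has no loops. If it is $\K_{m,m}-m\K_2$, then $\Gamma=\K_m$.

This leaves case (c) of Proposition \ref{base}. The two halves are isomorphic $M$-sets, so $n=2$. We may then identify the vertices of $\Gamma$ with the sets $Jx$, where $0\neq x\in GF(q)^2$. The arcs are the pairs $(Jx,Jy)$ for which $\det(x,y)$ lies in a fixed coset of $J$. If $(Jx,Jy)$ is an arc, then $Jx$, $Jy$ and $J(x+y)$ form a triangle. A connected $2$-arc-transitive graph containing a triangle is complete, so $\Gamma$ is listed. \qed

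\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
The $k$ cycles have length $|V(\Gamma)|/k$, which exceeds $c|V(\Gamma)|^{2/3}$ precisely when $|V(\Gamma)|>c^3k^3$. \qed

\end{document}
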